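\documentclass[twocolumn,prl,nofootinbib,floatfix]{revtex4}

\usepackage{amsmath}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\pagestyle{plain}

\title{LSND at the three-flavor floor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  The most sensitive stopped pion searches proposed for
  $\bar\nu_\mu\to\bar\nu_e$ are limited by $\bar\nu_e$ from $\mu^-$
  decay. We show how to remove this background with a pulsed beam, a
  dump made only of lead, and a hydrocarbon detector such as JUNO. We
  estimate a total background of one event per year at
  $360\,\mathrm{kW}$. Relative to the signal this is about 260 times
  less than in the Super-Kamiokande proposal of Agarwalla and Huber,
  and 40\% of it is ordinary three-flavor oscillation. With the same
  number of muons and no background subtraction, the $5\,\sigma$
  discovery reach at large $\Delta m^2$ is
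  $\sin^22\theta=2.2\times10^{-5}$ in one year and $9\times10^{-6}$ in
  five. These values are about 8 and 16 times below those from the
  event totals of that proposal. The calculation is analytic, and we
  state what it requires of the dump and the beam.
\end{abstract}
\maketitle

The $\bar\nu_e$ excess seen by the Liquid Scintillator Neutrino
Detector (LSND) corresponds to a $\bar\nu_\mu\to\bar\nu_e$ probability
of $(0.264\pm0.067\pm0.045)\%$~\cite{LSND}. It could be due to a
sterile neutrino with $\Delta m^2$ near $1\,\mathrm{eV}^2$, to an
anomalous muon decay~\cite{BP}, or to an unrecognized background.
Whatever its origin, the same channel is a direct probe of much
smaller flavor conversion at a ratio of baseline to energy
$L/E\sim1\,\mathrm{m}\,\mathrm{MeV}^{-1}$. The later appearance
searches stand as follows:
\begin{enumerate}
\item KARMEN found no excess and obtained
  $\sin^22\theta<1.7\times10^{-3}$ at large $\Delta m^2$ and 90\%
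  confidence level~\cite{KARMEN}.
\item MiniBooNE has a $4.8\,\sigma$ excess~\cite{MB}, while MicroBooNE
  excludes the explanation by a single sterile neutrino at 95\%
  confidence level~\cite{uB}.
\item JSNS$^2$ has seen 2 events on a background of $2.3\pm0.4$, where
  LSND would add $1.1\pm0.5$~\cite{JSNSresult}.
\end{enumerate}
To go much further, Agarwalla and Huber proposed a stopped pion source
$20\,\mathrm{m}$ from a Gadolinium-doped Super-Kamiokande~\cite{AH}.
Agarwalla, Conrad and Shaevitz extended the idea to the
$50\,\mathrm{kt}$ scintillator detector LENA~\cite{ACS}. These are the
most sensitive stopped pion proposals known to us. Smaller detectors
at spallation sources~\cite{OscSNS,SHiNESS} and a muon storage
ring~\cite{nuSTORM} have also been studied as tests of the LSND
region.

Both references~\cite{AH,ACS} are limited by a $\bar\nu_e$
contamination of $4\times10^{-4}$ from $\mu^-$ decay. In
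reference~\cite{AH} it gives 765 events per year, equivalent to a
conversion probability of $2.9\times10^{-4}$, and the authors conclude
that more exposure would help little. For some signals it cannot help
at all beyond a fixed limit. With $x=E/52.83\,\mathrm{MeV}$, the
spectra of $\bar\nu_\mu$ from $\mu^+$ decay and of $\bar\nu_e$ from
free $\mu^-$ decay are
\beq
f_+=2x^2(3-2x)\,,\qquad f_-=12x^2(1-x)\,.
\eeq
The decay $\mu^+\to e^+\bar\nu_e\bar\nu$ of reference~\cite{BP} also
has the spectrum $f_-$. A branching ratio $b$ is then reproduced, in
every bin of $L$ and $E$, by raising the background by the fraction
$b/(4\times10^{-4})$. With the 5\% normalization error of
reference~\cite{AH}, this gives
$\Delta\chi^2\leq[b/(2\times10^{-5})]^2$. No exposure yields
$5\,\sigma$ below $b=10^{-4}$.

In this letter we describe a setup that avoids this limit. A $\mu^+$
lives for $\tau=2.197\,\mu\mathrm{s}$ in any material, whereas a
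$\mu^-$ in lead, tungsten or tantalum lives for less than
$\tau_h=80\,\mathrm{ns}$~\cite{Suzuki}. After a short proton pulse one
can therefore wait until the $\mu^-$ are gone. Delayed gates are
already used by KARMEN and JSNS$^2$, but at a neutron source many
$\mu^-$ stop in light materials such as beryllium and survive. The
JSNS$^2$ proposal identifies this effect, and its gate lowers the
contamination only from $2.2\times10^{-3}$ to
$1.8\times10^{-3}$~\cite{JSNSproposal}. We take the gate from these
experiments, the large scintillator detector from
reference~\cite{ACS}, and a $36\,\mathrm{MeV}$ threshold from the
early LSND analysis~\cite{LSND96}. What we add is a dump from which
light materials are excluded, and an analysis of the backgrounds down
to the $10^{-7}$ level.

The beam consists of $800\,\mathrm{MeV}$ protons in flat pulses of
length $T=0.3\,\mu\mathrm{s}$ at $50\,\mathrm{Hz}$, with less than
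$10^{-6}$ of the protons out of time. We keep the
$N_\mu=4\times10^{21}$ $\mu^+$ decays per year of reference~\cite{AH}.
At the yield of KARMEN's tantalum target, $0.045$ per
proton~\cite{KARMEN}, this takes $360\,\mathrm{kW}$. The beam comes
down vertically from the surface. Its last $\ell=50\,\mathrm{m}$ run
in a vacuum pipe of radius $a=5\,\mathrm{cm}$ with thick lead walls.
It then passes a tantalum window into liquid lead, which is both
target and coolant. Lead extends $3.5\,\mathrm{m}$ in all directions.

As detector we take JUNO, a $20\,\mathrm{kt}$ scintillator sphere of
radius $17.7\,\mathrm{m}$ with $n_p=6.16\times10^{22}$ free protons
per $\mathrm{cm}^3$, under $700\,\mathrm{m}$ of rock~\cite{JUNO}. The
fiducial radius is $R=16\,\mathrm{m}$, and the dump is at a horizontal
distance $D=36\,\mathrm{m}$ from the center. This preserves the
$20\,\mathrm{m}$ gap of reference~\cite{AH}. A candidate for
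$\bar\nu_ep\to e^+n$ must have a visible energy of
$36$--$55\,\mathrm{MeV}$ and occur $1$--$10\,\mu\mathrm{s}$ after the
end of a pulse, corrected for time of flight. It must be followed by a
capture signal of $2.0$--$2.5\,\mathrm{MeV}$ within $1\,\mathrm{ms}$
and $1.5\,\mathrm{m}$. We reject it if more than $0.2\,\mathrm{MeV}$
was seen earlier in the same pulse. Apart from the gate and the energy
window, we assume an efficiency $\epsilon=0.9$, as in
reference~\cite{ACS}.

The rates can be computed by hand. A sphere of radius $L$ around the
source meets the fiducial volume in an area $\pi L[R^2-(L-D)^2]/D$.
Dividing by $4\pi L^2$, we obtain the baseline distribution $w$ and
its normalization $G$,
\begin{align}
w(L)&=\frac{R^2-(L-D)^2}{4DGL}\,,\qquad |L-D|\leq R\,,\\
G&=\frac R2-\frac{D^2-R^2}{4D}\ln\frac{D+R}{D-R}=1.099\,\mathrm{m}\,.
\end{align}
The moments are $\langle L\rangle=R^3/(3DG)=34.5\,\mathrm{m}$ and
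$\langle L^2\rangle=R^3/(3G)=1242\,\mathrm{m}^2$. The fraction of
$\mu^+$ that decay between $t_1=1\,\mu\mathrm{s}$ and
$t_2=10\,\mu\mathrm{s}$ is
\beq
g=\frac{\tau^2\,(1-e^{-T/\tau})}{T(\tau-\tau_\pi)}
\left(e^{-t_1/\tau}-e^{-t_2/\tau}\right)=0.59\,,
\eeq
where $\tau_\pi=26\,\mathrm{ns}$. A conversion probability $P(L,E)$
thus gives
\beq
\label{eq:rate}
S=Kg\int dL\,w(L)\int dx\,f_+\,\sigma\,P
\eeq
events per year, with
$K=N_\mu\epsilon n_pG=2.44\times10^{46}\,\mathrm{cm}^{-2}$. The cross
section of reference~\cite{SV} is $\sigma=8.78$, $10.59$, $12.69$,
$13.69$ and $17.00\times10^{-41}\,\mathrm{cm}^2$ at $E=36$, $40$,
$44.4$, $46.4$ and $52.8\,\mathrm{MeV}$. Simpson's rule on these
points gives table~\ref{tab:int}.
\begin{table}[h]
\begin{tabular}{|c|cccc|}
\hline
&$f_+\sigma$&$f_-\sigma$&$f_+\sigma/E$&$f_+\sigma/E^2$\\
\hline
$E>40\,\mathrm{MeV}$&6.36&3.21&0.1359&$2.92\times10^{-3}$\\
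$E>36\,\mathrm{MeV}$&7.54&4.47&--&$3.74\times10^{-3}$\\
\hline
\end{tabular}
\caption{\label{tab:int} Integrals over $x$, with $\sigma$ in units of
  $10^{-41}\,\mathrm{cm}^2$ and $E$ in MeV.}
\end{table}

The positron deposits $E-0.78\,\mathrm{MeV}-T_n$, and the neutron
recoil obeys $T_n<2E^2/(m_n+2E)$. Hence $E>40\,\mathrm{MeV}$ is
sufficient to enter the window and $E>36\,\mathrm{MeV}$ is necessary.
To be conservative we use the first row of table~\ref{tab:int} for
signals and the second for backgrounds. Full conversion then gives
\beq
N_0=9.1\times10^5\ \text{events per year}\,.
\eeq

We now go through the backgrounds, which are collected in
table~\ref{tab:bg}. First, consider $\mu^-$ decay. Let $r$ be the
number of $\mu^-$ produced per $\mu^+$. Published calculations give
$r\simeq0.007$ for KARMEN, where $\pi^-/\pi^+=0.56$~\cite{KARMEN}, and
$0.009$--$0.015$ for mercury at $3\,\mathrm{GeV}$~\cite{JSNSproposal}.
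We take $r=0.02$ and $0.6$ $\pi^-$ per $\mu^+$. A bound $\mu^-$ with
lifetime $\tau_Z$ decays at a rate of at most $1/\tau$. Its
probability to decay later than a time $t$ after stopping is therefore
at most $(\tau_Z/\tau)e^{-t/\tau_Z}$, which increases with $\tau_Z$.
We allow $0.1\,\mu\mathrm{s}$ for stopping and timing
errors,\footnote{By the solid angle estimate below, about
  $5\times10^{-6}$ particles per $\mu^+$ fly more than $9\,\mathrm{m}$
  up the pipe and can stop later. At speeds above $0.3\,c$ they are at
  rest by $0.6\,\mu\mathrm{s}$ and add only $10^{-9}$ to
  equation~(\ref{eq:gate}).} so that $t\geq0.9\,\mu\mathrm{s}$ in the
gate. If $\eta$ is the number of $\mu^-$ per $\mu^+$ that stop on
anything other than lead or tantalum, the number of $\bar\nu_e$ per
$\mu^+$ in the gate is at most
\beq
\label{eq:gate}
r\,\frac{\tau_h}{\tau}\,e^{-0.9\,\mu\mathrm{s}/\tau_h}+\eta
=9.5\times10^{-9}+\eta\,.
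\eeq
Multiplied by $K\int dx\,f_-\sigma=1.09\times10^6$, the first term
gives $0.01$ events per year. At this size, neither the error on $r$
nor the distortion of $f_-$ by binding matters.

The contamination is thus set by $\eta$, which is under the control of
the designer. A $\mu^-$ can reach a light atom in four ways, which we
estimate as follows:
\begin{enumerate}
\item It stops on an impurity. We require this to happen in less than
  $10^{-5}$ of the stops, which means roughly ten atomic parts per
  million averaged over the stopping region. This contributes
  $10^{-5}r=2\times10^{-7}$.
\item It ends up outside the lead. The range of pions and muons is at
  most about $0.5\,\mathrm{m}$, so the pion has to be made by a
  neutron that has crossed $3\,\mathrm{m}$. An attenuation length of
  $22\,\mathrm{cm}$ gives $r\,e^{-13.6}=2.4\times10^{-8}$.
\item It escapes up the pipe. We treat the $\pi^-$ as isotropic,
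  ignore their absorption in the lead, and let all of them decay. A
  fraction $a^2/4\ell^2$ gets out, and the greater distance to the
  detector reduces their flux by $D^2/(D^2+\ell^2)=0.34$. This
  contributes $5.1\times10^{-8}$.
\item It comes from a proton lost upstream. Suppose fractions
  $\lambda_i$ of the beam are lost at distances $d_i$ from the
  detector, during or after extraction. If again every $\pi^-$ decays,
  they contribute $0.6\lambda$ with
  $\lambda=\sum_i\lambda_iD^2/d_i^2$. We require
  $\lambda\leq2\times10^{-7}$, which gives $1.2\times10^{-7}$. This
  permits a loss of $3\times10^{-5}$ at the surface together with
  $3\times10^{-7}$ at the top of the lead pipe.
\end{enumerate}
The sum is $\eta=4\times10^{-7}$, or $0.44$ events per year.

Second, the $\nu_e$ from $\mu^+$ decay share the timing of the signal
and must not be able to produce an electron together with a neutron in
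the window. In a hydrocarbon, energy conservation forbids this. From
the atomic masses~\cite{AME}, the cheapest such reactions and their
thresholds are
\begin{align}
\nu_e+{}^{12}\mathrm{C}&\to e^-+n+p+{}^{10}\mathrm{C}\,,
&&31.1\,\mathrm{MeV}\,,\nonumber\\
\nu_e+{}^{13}\mathrm{C}&\to e^-+n+{}^{12}\mathrm{N}\,,
&&22.3\,\mathrm{MeV}\,.
\end{align}
The visible energy is therefore below $30.6\,\mathrm{MeV}$, whatever
the nuclear cross sections are. Removing a neutron from $^{12}$C by a
neutral current or a bremsstrahlung photon costs $18.7\,\mathrm{MeV}$
and leaves at most $34.1\,\mathrm{MeV}$. The reaction
$^{12}\mathrm{C}(\nu_e,e^-){}^{12}\mathrm{N}$, whose subsequent beta
decay could imitate a capture, ends at
$35.5\,\mathrm{MeV}$.\footnote{A 1\% resolution moves a few of these
  events per year into the window, and only $5\times10^{-4}$ of those
  pass the capture cuts. We also neglect neutral currents on $^{13}$C
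  and deuterium, for which quenching closes all but the last few MeV
  of phase space, and the trace of $^{18}$O in the fluor.} The
argument fails for Gadolinium-doped water, where the corresponding
thresholds are $6.5\,\mathrm{MeV}$ on $^{160}$Gd and
$10.8\,\mathrm{MeV}$ on $^{18}$O. This is our reason for changing the
detector.

Third, at this level the known neutrinos oscillate appreciably over
$36\,\mathrm{m}$. To leading order in $L/E$ the amplitude has modulus
$|M^2_{\mu e}|L/2E$, where $M^2$ is the squared mass matrix in the
flavor basis. In the standard parametrization,
\begin{align}
|M^2_{\mu e}|\leq{}& s_{13}c_{13}s_{23}\,
|\Delta m^2_{31}-s_{12}^2\Delta m^2_{21}|\nonumber\\
&+c_{13}c_{23}s_{12}c_{12}\,\Delta m^2_{21}\,.
\end{align}
For the current best fits~\cite{NuFIT}, in either octant, this is at
most $3.0\times10^{-4}\,\mathrm{eV}^2$. With $L/E$ in
$\mathrm{m}\,\mathrm{MeV}^{-1}$ we have
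\beq
P_{3\nu}\leq5.8\times10^{-7}\,(L/E)^2\,,
\eeq
and equation~(\ref{eq:rate}) gives at most $0.39$ events per year, of
which $0.30$ have $E>40\,\mathrm{MeV}$. No improvement of the source
can remove them.
\begin{table}[t]
\begin{tabular}{|l|c|}
\hline
background&events per year\\
\hline
three-flavor oscillation&0.39\\
$\mu^-$ in lead&0.01\\
$\mu^-$ on light atoms$^*$&0.44\\
unrelated to the beam$^*$&0.05\\
single electrons with a tag$^*$&0.05\\
unseen muons$^*$&0.04\\
\hline
total&0.98\\
\hline
\end{tabular}
\caption{\label{tab:bg} Background budget for $4\times10^{21}$ $\mu^+$
  decays, to be compared with $9.1\times10^5$ events for full
  conversion. Starred entries are the rough estimates described in the
  text.}
\end{table}

The remaining backgrounds are smaller, and we only estimate them. The
gate is open for a fraction $4.5\times10^{-4}$ of the time.
Atmospheric neutrinos and cosmogenic neutrons are expected to give
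JUNO several tens of tagged events per year at
$12$--$30\,\mathrm{MeV}$~\cite{JUNO}. We allow 100 in our window,
which leaves $0.05$ in the gate; the true rate can be measured between
pulses. Fast neutrons from the dump meet $10\,\mathrm{m}$ of lead and
iron, $4\,\mathrm{m}$ of rock and $4\,\mathrm{m}$ of water. This is
about 57 attenuation lengths, a factor $2\times10^{-25}$, against
$9\times10^{22}$ protons per year, and any survivor arrives before the
gate. Out-of-time protons add less than $10^{-9}$ to
equation~(\ref{eq:gate}).

Single electrons do fall in the window. For each free proton there are
4.6 electrons, with a cross section in the window of
$2.7\times10^{-44}\,\mathrm{cm}^2$, and $0.0066$ nuclei of $^{13}$C,
for which we take $5\times10^{-41}\,\mathrm{cm}^2$, about half of the
total~\cite{KN}. Together they give 6500 events per year. An assumed
$1\,\mathrm{Hz}$ of capture-like signals in the fiducial volume tags a
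fraction $10^{-3}(1.5/16)^3=8\times10^{-7}$ of them. An electron can
also make a real neutron on $^{13}$C. It radiates about
$0.3\,d\omega/\omega$ photons of energy $\omega$, each of which
crosses about $2.5\times10^{22}$ such nuclei per $\mathrm{cm}^2$.
Taking $\int\sigma_{\gamma n}\,d\omega/\omega\simeq2.5\,\mathrm{mb}$
below $20\,\mathrm{MeV}$ (cf.\ reference~\cite{Jury}), we find a
probability of $2\times10^{-5}$. About 30\% of the electrons can spare
the energy and stay in the window. The two kinds of tag add up to
$0.05$ events per year.

Pion decays in flight yield prompt $\bar\nu_\mu$, which can make a
muon and a neutron in the detector. If the muon is unseen, its decay
imitates the signal. LSND, which was blind to muons below about
$4\,\mathrm{MeV}$, expected $10.5$ such events against $33{,}300$ for
full conversion~\cite{LSND}. It stood in the forward direction, where
this flux is largest. Scaling its ratio by the phase space factor
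$(0.2/4)^{3/2}$ leaves about three unseen muons per year. On a free
proton the final state has at least $6.1\,\mathrm{MeV}$ of kinetic
energy, so the neutron carries $5.9\,\mathrm{MeV}$ or more and
normally fires the veto itself. To stay hidden it has to slow to about
$1\,\mathrm{MeV}$ on carbon. This takes at least six collisions, with
a probability of about $0.4^6$, and leaves $0.01$ events. In reactions
on carbon the neutron can be slow, but few nuclear levels allow this
and the Coulomb barrier suppresses so slow a $\mu^+$ tenfold. We allow
$0.04$ events in all.

For the sensitivity we simply count events and subtract nothing. For
an exposure of $k\times4\times10^{21}$ muons we use only that the mean
background is at most $B=k$, so its normalization need not be known.
Let $n_5$ be the smallest integer with
\beq
\sum_{n\geq n_5}e^{-B}B^n/n!\leq2.87\times10^{-7}\,.
\eeq
Observing $n_5$ events is a $5\,\sigma$ discovery. A Poisson variable
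with integer mean has that mean as its median, so a signal $S=n_5$ is
discovered more than half of the time even if the true background
vanishes. Without a signal the median count is at most $B$, and $S$ is
then excluded at confidence level $1-\alpha$ if
\beq
\sum_{n\leq B}e^{-S}S^n/n!\leq\alpha\,.
\eeq
The solutions are given in table~\ref{tab:sens}.
\begin{table*}[t]
\begin{tabular}{|l|ccc|c|}
\hline
exposure $k$&1&5&25&5\\
background bound $B$&1&5&25&50\\
\hline
this work, $5\,\sigma$ discovery&2.2 (10)&0.92 (21)&0.48 (55)&4.0 (90)\\
this work, $5\,\sigma$ exclusion&4.0 (18.0)&1.2 (27.0)&0.53 (60)&4.2 (95)\\
this work, 90\% exclusion&0.85 (3.89)&0.41 (9.27)&0.29 (32.7)&2.7 (60.3)\\
\hline
Super-Kamiokande~\cite{AH}, $5\,\sigma$, 5\% background error&18&15&15&\\
Super-Kamiokande, $5\,\sigma$, no systematic error&10.5&4.7&2.1&\\
LENA~\cite{ACS}, $5\,\sigma$, 20\% background error&59&58&58&\\
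LENA, $5\,\sigma$, no systematic error&7.6&3.4&1.5&\\
\hline
\end{tabular}
\caption{\label{tab:sens} Reach in $\sin^22\theta$ at large
  $\Delta m^2$, in units of $10^{-5}$, for $k\times4\times10^{21}$
  $\mu^+$ decays. The required signal $S$ is in parentheses. The last
  column has ten times the background of table~\ref{tab:bg}. The lower
  rows are computed from the published event totals with
  equation~(\ref{eq:old}).}
\end{table*}

With the two-flavor formula used in reference~\cite{AH}, we have
$S=kN_0F\sin^22\theta$. Here
$F=\langle\sin^2(1.267\,\Delta m^2L/E)\rangle$ is averaged with the
weight of equation~(\ref{eq:rate}), and $\Delta m^2$ is in
$\mathrm{eV}^2$. The moments of $w$ and table~\ref{tab:int} give
$\langle L/E\rangle=0.738$ and $\langle L^2/E^2\rangle=0.571$, and
we obtain
\begin{align}
F&\simeq0.92\,(\Delta m^2)^2\quad\text{for }\Delta m^2\ll1\,,\\
F&\geq0.88-0.92\,(\Delta m^2-1.6)^2\,,\label{eq:F2}\\
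|F-\tfrac12|&\leq1/\Delta m^2\,.\label{eq:F3}
\end{align}
Equation~(\ref{eq:F2}) is the average of $\sin^2y\geq1-(y-\pi/2)^2$.
For equation~(\ref{eq:F3}), note that $w$ vanishes at both ends and
has a single maximum, $w_{\max}=0.0474\,\mathrm{m}^{-1}$. Integration
by parts gives $|\int dL\,w\cos qL|\leq2w_{\max}/q$, and
$q=2.534\,\Delta m^2/E$ with $E\leq52.83\,\mathrm{MeV}$.
Table~\ref{tab:sens} uses $F=1/2$. The one year discovery reach
improves to $1.3\times10^{-5}$ at $\Delta m^2=1.6\,\mathrm{eV}^2$, and
it is $1.2\times10^{-5}/(\Delta m^2)^2$ at small $\Delta m^2$.

A sterile amplitude this small can interfere with the three-flavor
one, through a phase which the two-flavor formula omits. The effect is
bounded by the triangle inequality for the weighted mean square. If
the sterile amplitude alone would give $S_4$ events, the two together
give at least $(\sqrt{S_4}-\sqrt{0.30k})^2$. The worst phase therefore
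raises an entry of table~\ref{tab:sens} by no more than a factor
$(1+\sqrt{0.30k/S})^2$. For discovery this factor is $1.4$, $1.6$ and
$1.9$ at $k=1$, $5$ and $25$.

To compare with earlier proposals we use their event totals.
Reference~\cite{AH} has $B_1=765$ background events per year, and
$S_1=1314$ signal events for $\sin^22\theta=10^{-3}$ at large
$\Delta m^2$. LENA has $B_1=1450$~\cite{ACS}, and we scale $S_1$ in
proportion. With a background error $\delta$, counting reaches
$5\,\sigma$ at
\beq
\label{eq:old}
\sin^22\theta=\frac{5\times10^{-3}}{S_1}\sqrt{B_1/k+\delta^2B_1^2}\,.
\eeq
Our discovery reach is better than that of reference~\cite{AH} by
factors of about 8, 16 and 30 for the three exposures. The $L/E$ fits
in those papers recover part of the loss due to $\delta$, so we also
list the idealized case $\delta=0$. We gain a factor of at least three
even then, and even against a detector with more than three times our
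fiducial mass. The last column shows what happens if our background
budget is too low by a factor of ten. The five year reach is then
$4\times10^{-5}$, still well below the limit of $1.5\times10^{-4}$
which equation~(\ref{eq:old}) sets for $\delta=5\%$.

The same numbers apply to anomalous muon decay. By
table~\ref{tab:int}, the spectrum $f_-$ yields half as many events as
$f_+$. The upper rows of table~\ref{tab:sens} are therefore also the
reach in the branching ratio $b$ for the spectrum $f_-$, and they
should be halved for $f_+$. One year gives $5\,\sigma$ at
$b=2.2\times10^{-5}$, below the value $10^{-4}$ which the continuous
source cannot pass at any exposure. A null result would improve the
KARMEN limits of $1.7\times10^{-3}$ and $0.9\times10^{-3}$ for these
two spectra~\cite{KARMENdecay} by a factor of 200. As for LSND itself,
its baselines are distributed roughly as $1/L^2$ between $26$ and
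$34\,\mathrm{m}$, and $w(L)$ is at least $0.23$ times that normalized
distribution everywhere. Any $P(L,E)$ whose average over those
baselines and $E>40\,\mathrm{MeV}$ is $0.26\%$ thus gives more than
500 events per year, whatever the mechanism.

In conclusion, the $\bar\nu_e$ contamination of a stopped pion source
is not irreducible. With a short pulse, a lead dump and a hydrocarbon
target, we find a background equivalent to a conversion probability of
$1.1\times10^{-6}$ instead of $2.9\times10^{-4}$. This is within a
factor of three of three-flavor oscillation. The price is a pulsed
accelerator at the detector site, about $2\,\mathrm{kt}$ of lead, and
a transfer line with very low losses. We have not simulated the dump
or the detector. The starred entries of table~\ref{tab:bg}, above all
$\eta$, would have to be confirmed by transport calculations and
measurements before a few events could be called a discovery. Limits
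set by the counting rule above remain valid whatever the background
turns out to be.

\end{document}
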